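# Uniform Approximation by $q$-Bernstein Polynomials with $q>1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a continuous function on $[0,1]$ is the uniform limit of its $q$-Bernstein polynomials for every $q>1$ if and only if it is the sum of a power series that is Cesàro summable at $1$. The same criterion holds for a single $q>1$ if the $k$th derivative near the origin is at most $e^{O(k^2)}$, and this growth rate is best possible. We also show that, for a single $q$, every continuous function becomes approximable after a change on a set of arbitrarily small measure.

## 1. Introduction

Replacing the integers by the $q$-integers $[k]=1+q+\cdots+q^{k-1}$, Phillips [13] introduced the polynomials

$$
B_{n,q}f(x)=\sum_{k=0}^n f(x_{n,k})\frac{[n]!}{[k]!\,[n-k]!}\,x^k\prod_{i=0}^{n-k-1}(1-q^ix),\qquad x_{n,k}=\frac{[k]}{[n]}, \tag{1.1}
$$

where $[k]!=[1]\cdots[k]$. For $q=1$ these are the Bernstein polynomials. For $0<q<1$, Il'inskii and Ostrovska [3] showed that they converge uniformly for every $f\in C[0,1]$, and that the limit is $f$ only when $f$ is linear. For $q>1$ the operators are not positive and their norms grow very rapidly. It has been an open problem (see [7], [12]) to describe the class

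$$
U_q=\{f\in C[0,1]:\ B_{n,q}f\to f\ \text{uniformly on } [0,1]\},\qquad q>1 .
$$

Ostrovska [6] proved that $U_q$ contains the functions analytic in a disc $|z|<R$ with $R>1$. For smaller discs she obtained convergence on compact subsets [8]. In the other direction, Ostrovskii and Ostrovska [12] proved that a member of $U_q$ which is analytic at $0$ continues analytically to the unit disc. Particular functions have also been studied: $\log(x+a)$, $a>0$, belongs to $U_q$ exactly when $a\ge1$ [7], and rational functions with real poles are treated in [9], [11]. For a general continuous $f$, Ostrovska and Özban [10] proved uniform convergence on the set

$$
J_q=\{0\}\cup\{q^{-j}:j=0,1,2,\dots\},
$$

and showed that divergence is possible at all other points.

These results leave two gaps. They give no criterion when the radius of convergence is $1$, and they do not decide whether analyticity at $0$ is necessary. In this work we close both gaps, and we determine $\bigcap_{q>1}U_q$ with no regularity assumption.

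Several classical ideas enter the proofs. In Section 3 we pass from a recurrence with convergent coefficients to its limiting equation by compactness, as in the method of limit operators [14]. Section 4 is in the spirit of the theorem of Croft [1] and Kingman [4] on limits along arithmetic progressions. The result proved in Section 5 is an analogue of Menshov's correction theorem for Fourier series, and it uses a variant of Lorentz's approximation by incomplete polynomials [5].

We always have $q>1$ and $p=1/q$. Functions may be complex valued, and $\|\cdot\|$ is the maximum norm on $[0,1]$. We write $(a;p)_n=\prod_{i=0}^{n-1}(1-ap^i)$, where $n=\infty$ is allowed. When no confusion can arise, $B_n=B_{n,q}$ and $x_k=x_{n,k}$. We will use (1.1) in its divided difference form [6],

$$
B_nf(x)=\sum_{k=0}^nc_{n,k}x^k,\qquad c_{n,k}=\lambda_{n,k}\,f[x_0,\dots,x_k],\qquad \lambda_{n,k}=\prod_{i=0}^{k-1}(1-x_i). \tag{1.2}
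$$

The limit $q\to\infty$ serves as a model. Let $f(x)=\sum a_kx^k$ and $f(1)=0$, and put

$$
s_k=a_0+\cdots+a_k,\qquad \sigma_k=s_0+\cdots+s_k .
$$

As $q\to\infty$, all nodes except $x_n=1$ tend to $0$. By (1.2), $B_nf$ then tends to

$$
T_n(x)=(1-x)\sum_{k=0}^{n-1}s_kx^k. \tag{1.3}
$$

Summation by parts shows that $T_n\to f$ uniformly exactly when $\sigma_k=o(k)$ (Lemma 3.4). Our aim is to find how far this criterion survives when $q$ is finite and $f$ is merely continuous.

## 2. Main Results

Let $\mathcal C$ be the class of all $f\in C[0,1]$ such that $f(x)=\sum_{k\ge0}a_kx^k$ for $0\le x<1$ and $\sum a_k$ is $(C,1)$ summable, that is, $\sigma_k/(k+1)$ converges. By Frobenius' theorem the limit is then $f(1)$.

We call $f\in C[0,1]$ *tame* if there are numbers $a_k$ and a constant $A\geq 1$ such that

$$
\Big|f(x)-\sum_{k=0}^{N-1}a_kx^k\Big|\le A^{N^2}x^N,\qquad 0\le x\le1,\quad N\ge1. \tag{2.1}
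$$

This is a condition at the origin only. Indeed, (2.1) on an interval $[0,\delta]$ gives $|a_N|\le A^{N^2}$, and hence (2.1) on $[0,1]$ with a larger $A$. By Taylor's formula, $f$ is tame if $|f^{(k)}|\le A^{k^2}$ on some $[0,\delta]$ for all $k\ge1$. In particular, functions that are analytic or of any Gevrey class near $0$ are tame. This includes all members of $\mathcal C$.

**Theorem 2.1.** *Let $q>1$ and let $f$ be tame. Then $f\in U_q$ if and only if $f\in\mathcal C$.*

**Corollary 2.2.** *Let $q>1$.*

*(i) Every function analytic in $|z|<1$ and continuous in $|z|\le1$ belongs to $U_q$.*

*(ii) A rational function with no poles on $[0,1]$ belongs to $U_q$ if and only if it has no poles in $|z|<1$ and its poles on $|z|=1$ are simple.*

Part (i) follows from Fejér's theorem. For (ii), note that $\sigma_k$ is the $k$th Taylor coefficient of $f(z)/(1-z)^2$. Suppose there are no poles in $|z|<1$, and let $r\ge1$ be the largest order of a pole on $|z|=1$. Partial fractions give

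$$
\sigma_k=(k+1)f(1)+O(1)+k^{r-1}\Big(\sum_j b_j\zeta_j^k+o(1)\Big),
$$

with distinct unimodular $\zeta_j$ and $b_j\ne0$. The last sum is bounded and does not tend to $0$, so $f\in\mathcal C$ exactly when $r=1$.

When $q$ is allowed to vary, no hypothesis on $f$ is needed.

**Theorem 2.3.** *For $f\in C[0,1]$ the following are equivalent:*

*(a) $f\in U_q$ for every $q>1$;*

*(b) $f\in U_q$ for all $q$ in a subset of $(1,\infty)$ of the second Baire category;*

*(c) $f\in\mathcal C$.*

For a single $q$, the class $U_q$ is much larger than $\mathcal C$.

**Theorem 2.4.** *Let $q>1$, $h\in C[0,1]$ and $\varepsilon>0$.*

*(i) There is $f\in U_q$ such that $\|f-h\|<\varepsilon$, $f=h$ outside a set of measure less than $\varepsilon$, and $f-h$ is infinitely differentiable on $[0,1]\setminus J_q$.*

*(ii) Suppose that $h$ vanishes in a neighborhood of $J_q$, and let $M_k>0$ satisfy $k^{-2}\log M_k\to\infty$. Then we can also arrange that $f-h\in C^\infty[0,1]$ and that, for all $k\ge0$,*

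$$
\|(f-h)^{(k)}\|\le\varepsilon M_k,\qquad (f-h)^{(k)}=0\ \text{ on } J_q .
$$

If $h$ is nowhere differentiable, (i) gives a member of $U_q$ that is differentiable at no point outside $J_q$. If $h$ is a nonzero Gevrey function supported in $(p,1)$, (ii) gives a nonzero $f\in U_q$ with $\|f^{(k)}\|=O(M_k)$ whose derivatives all vanish at $0$. This $f$ is not in $\mathcal C$. Thus Theorem 2.1 fails if $A^{N^2}$ in (2.1) is replaced by any $M_N$ with $N^{-2}\log M_N\to\infty$.

## 3. Proof of Theorem 2.1

We record two estimates. Since $[k+1]\ge q[k]$, we have

$$
x_l\le p^{k-l}x_k,\qquad x_k\le p^{n-k},\qquad \lambda_{n,k}\ge(p;p)_\infty\qquad(0\le l\le k\le n). \tag{3.1}
$$

V. A. Markov's inequality [15], transferred to $[0,1]$, gives for polynomials $P$ of degree at most $n$

$$
\frac{\|P^{(k)}\|}{k!}\le\frac{(2n)^{2k}}{(2k)!}\|P\|\le\Big(\frac{en}{k}\Big)^{2k}\|P\|,\qquad 1\le k\le n. \tag{3.2}
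$$

The factor $(en/k)^{2k}$ increases with $k$ in this range.

We will also use the theorem of Ostrovskii and Ostrovska [12]: *if $f\in U_q$ is analytic at $0$, then $f$ agrees on $[0,1)$ with a function analytic in $|z|<1$.*

**Lemma 3.1.** *If $f\in U_q$ is tame, then $f(x)=\sum_{k\ge0}a_kx^k$ for $0\le x<1$.*

*Proof.* After multiplying $f$ by a small constant, we may assume that $\|B_nf\|\le1$ for all $n$. Let $n=\Lambda m$, where $\Lambda\ge3$ is an integer to be fixed and $m\to\infty$. By (1.2) and Newton's formula, the polynomial interpolating $f$ at $x_0,\dots,x_{2m}$ is

$$
L(x)=\sum_{k=0}^{2m}c_{n,k}\prod_{i<k}\frac{x-x_i}{1-x_i}=:\sum_{k=0}^{2m}L_kx^k .
$$

We compare $L_k$ first with $c_{n,k}$ and then with $a_k$.

The sum of the moduli of the coefficients is a submultiplicative norm on polynomials. In this norm, $(x-x_i)/(1-x_i)$ differs from $x$ by $2x_i/(1-x_i)$. By (3.1), the $k$th product above therefore differs from $x^k$ by $O(p^{n-2m})$. Hence (3.2) gives

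$$
\sum_{k=0}^{2m}|L_k-c_{n,k}|=O\big(m\,(e\Lambda/2)^{4m}p^{(\Lambda-2)m}\big). \tag{3.3}
$$

Next, let $S(x)=\sum_{k\le2m}a_kx^k$. By Lagrange's formula,

$$
L(x)-S(x)=\sum_{i=0}^{2m}(f-S)(x_i)\prod_{0\le l\le 2m,\ l\ne i}\frac{[n]x-[l]}{[i]-[l]} .
$$

The denominators have modulus at least $1$. So (2.1) gives, for $k\le m$,

$$
|L_k-a_k|\le(2m+1)A^{(2m+1)^2}\Big(\frac{[2m]}{[n]}\Big)^{2m+1}(1+[2m])^{2m}[n]^k\le\frac{A_1^{m^2}}{[n]^{m+1}}\le(A_1p^\Lambda)^{m^2}. \tag{3.4}
$$

Here $A_1$ depends only on $A$ and $q$, and we used $[n]\ge q^{n-1}$.

Fix $\Lambda$ so large that $(e\Lambda/2)^4p^{\Lambda-2}<1$ and $A_1p^\Lambda<1$. Then (3.3) and (3.4) imply

$$
\sum_{k\le m}|c_{n,k}-a_k|\to0 .
$$

By (3.2), $|c_{n,k}|\le(e\Lambda)^{2k}$ for $k\ge m$. It follows that $|a_m|\le(e\Lambda)^{2m}+o(1)$, and that $B_{\Lambda m}f(x)\to\sum a_kx^k$ for $0\le x<(e\Lambda)^{-2}$. Thus $f$ is analytic at $0$, and the theorem quoted above completes the proof. $\square$

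The next lemma is of Mercerian type.

**Lemma 3.2.** *Let $|K_{n,m}|\le Cr^{|m|}$ for $n\ge1$ and $m\in\mathbb Z$, where $0<r<1$. Suppose that $K_{n,m}\to K_m$ as $n\to\infty$, and that $K(t)=\sum K_mt^m$ has no zeros on $|t|=1$. Let $u_k=0$ for $k<0$ and $\limsup|u_k|^{1/k}\le1$. If $\sum_mK_{n,m}u_{n+m}\to0$, then $u_n\to0$.*

*Proof.* Near the unit circle, $1/K(t)=\sum b_jt^j$. Choose $\tau>1$ with $r\tau<1$ and $\sum|b_j|\tau^{|j|}<\infty$. The numbers

$$
V_n=\sup_k|u_k|\tau^{-|k-n|}
$$

are finite, and $V_k\tau^{-|k-n|}\le V_n$.

We claim that $u_n=o(1+V_n)$. Otherwise, along a subsequence, $u_{n+m}/(1+V_n)\to z_m$ for every $m\in\mathbb Z$, where $|z_m|\le\tau^{|m|}$ and $z_0\ne0$. Dominated convergence gives

$$
\sum_mK_mz_{j+m}=0,\qquad j\in\mathbb Z .
$$

Multiply by $b_j$ and sum over $j$. The double series converges absolutely, and we obtain $z_0=0$. This contradiction proves the claim.

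Let $0<\varepsilon<1/2$. For all large $k$ we have $|u_k|\le\varepsilon(1+V_k)$, and so $V_n\le\varepsilon(1+V_n)+O(\tau^{-n})$. Hence $\limsup V_n\le2\varepsilon$, and $u_n\to0$. $\square$

In the next two lemmas, $f\in C[0,1]$, $f(1)=0$ and $f(x)=\sum a_kx^k$ on $[0,1)$. Then $g(x)=f(x)/(1-x)=\sum s_kx^k$ on $[0,1)$, and $\limsup|s_k|^{1/k}\le1$.

**Lemma 3.3.** *With $T_n$ as in (1.3),*

$$
B_nf(x)=T_n(x)+(1-x)Z_n(x),\qquad Z_n(x)=\sum_{d=1}^nx^{n-d}\sum_{l\ge0}w_{n,d,l}\,s_{n-d+l}. \tag{3.5}
$$

*The coefficients satisfy $|w_{n,d,l}|\le Cp^{d+l/2}$, with $C$ depending only on $q$. As $n\to\infty$ they tend to limits $w_{d,l}$, and for $p^{1/2}<|t|<q^{1/2}$,*

$$
\Theta(t):=1+(t-1)\sum_{d\ge1,\ l\ge0}w_{d,l}\,t^{l-d}=\frac{(p;p)_\infty^2}{(pt;p)_\infty(p/t;p)_\infty}. \tag{3.6}
$$

*Proof.* Give $g$ any value at $1$, and apply Leibniz' rule for divided differences to $f=(1-x)g$. This gives $c_{n,k}=\gamma_k-\gamma_{k-1}$, where

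$$
\gamma_k=\lambda_{n,k+1}\,g[x_0,\dots,x_k],\qquad\gamma_{-1}=\gamma_n=0 .
$$

Hence $B_nf(x)=(1-x)\sum_{k<n}\gamma_kx^k$. The divided difference of $x^{k+l}$ at $x_0,\dots,x_k$ is the coefficient of $t^l$ in $\prod_{i\le k}(1-tx_i)^{-1}$. So (3.5) holds with

$$
\sum_{l\ge0}w_{n,d,l}\,t^l=\prod_{i=0}^{n-d}\frac{1-x_i}{1-tx_i}-1 .
$$

For $|t|\le q^{1/2}$ the $i$th factor is $1+O(p^{n-i})$ by (3.1), so the right side is $O(p^d)$. Cauchy's estimate gives the bound on $w_{n,d,l}$. Since $x_{n,n-j}\to p^j$ for each $j$, the right side tends uniformly to $(p^d;p)_\infty/(tp^d;p)_\infty-1$.

For $1<|t|<q^{1/2}$ we have $(t-1)\sum_{d\ge1}t^{-d}=1$. Therefore

$$
\Theta(t)=(t-1)\sum_{d\ge1}t^{-d}\frac{(p^d;p)_\infty}{(tp^d;p)_\infty}=\Big(1-\frac1t\Big)\frac{(p;p)_\infty}{(pt;p)_\infty}\sum_{j\ge0}\frac{(pt;p)_j}{(p;p)_j}\,t^{-j}.
$$

By the $q$-binomial theorem [2], the last sum equals $(p;p)_\infty/(1/t;p)_\infty$. This proves (3.6) for these $t$, and analytic continuation extends it to the whole annulus. $\square$

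**Lemma 3.4.** *$T_n\to f$ uniformly on $[0,1]$ if and only if $\sigma_k=o(k)$.*

*Proof.* For $0\le x<1$,

$$
f(x)-T_n(x)=(1-x)^2\sum_{k\ge n}\sigma_kx^k-(1-x)x^n\sigma_{n-1}.
$$

So $\|f-T_n\|\le2\sup_{k\ge n-1}|\sigma_k|/(k+1)$, which proves sufficiency.

Conversely, if $T_m\to f$ uniformly, then the $T_m$ are equicontinuous, and they vanish at $1$. With $y=1-1/n$ we get

$$
\sup_m\Big|\sum_{k<m}s_ky^k\Big|=n\sup_m|T_m(y)|=o(n).
$$

For $n\ge2$ the factors $y^{-k}$, $0\le k\le n$, increase and are at most $4$. Summation by parts now gives $\sigma_n=o(n)$. $\square$

*Proof of Theorem 2.1.* Since $B_n$ preserves constants, we may assume $f(1)=0$. By Lemma 3.1, in both directions we may assume $f(x)=\sum a_kx^k$ on $[0,1)$.

We first show that

$$
s_k=o(k)\quad\Longrightarrow\quad\|B_nf-T_n\|\to0. \tag{3.7}
$$

Given $\varepsilon>0$, we have $|s_k|\le\varepsilon k+C_\varepsilon$. Also $(1-x)x^{n-d}\le1/(n-d+1)\le d/n$ on $[0,1]$. So (3.5) gives

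$$
\|B_nf-T_n\|\le\frac Cn\sum_{d,l}d\,p^{d+l/2}\big(\varepsilon(n+l)+C_\varepsilon\big)\le C'\varepsilon+O(1/n),
$$

and (3.7) follows.

If $f\in\mathcal C$, then $\sigma_k=o(k)$, and so $s_k=\sigma_k-\sigma_{k-1}=o(k)$. By (3.7) and Lemma 3.4, $f\in U_q$.

Now let $f\in U_q$. With $y=n/(n+1)$ we have

$$
B_{n+1}f(y)-B_nf(y)=\frac{s_ny^n+Z_{n+1}(y)-Z_n(y)}{n+1}\to0 .
$$

Put $u_k=s_k/(k+1)$ for $k\ge0$. The expression above is $\sum_mK_{n,m}u_{n+m}$, where $K_{n,m}=0$ for $m<-n$ and otherwise

$$
K_{n,m}=\frac{n+m+1}{n+1}\Big(y^n\delta_{m,0}+\sum_{l-d=m-1}y^{n+1-d}w_{n+1,d,l}-\sum_{l-d=m}y^{n-d}w_{n,d,l}\Big).
$$

The two sums run over $1\le d\le n+1$ and $1\le d\le n$, respectively. By Lemma 3.3, $|K_{n,m}|\le C(1+|m|)p^{|m|/2}$, and $K_{n,m}\to K_m$ with $\sum K_mt^m=e^{-1}\Theta(t)$. By (3.6) this function has no zeros on the unit circle.

Lemma 3.2 therefore gives $s_k=o(k)$. By (3.7), $T_n\to f$ uniformly, and Lemma 3.4 shows that $f\in\mathcal C$. $\square$

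## 4. Proof of Theorem 2.3

The main step is to show that boundedness of $B_{n,q}f$ for an interval of values of $q$ makes $f$ tame. We write $q=e^v$, where $v$ ranges over an interval $I=[\alpha,\beta]$ with $0<\alpha<\beta$. In this section the constants $C$, and those implied by $O(\cdot)$, depend only on $I$. We fix a large integer $\Lambda$, also depending only on $I$, and put

$$
t_k=e^{-(\Lambda\beta+1)(k+1)} .
$$

### 4.1 The Middle Nodes

**Lemma 4.1.** *Let $F$ be continuous on $(0,1]$, let $k\ge0$, and suppose that*

$$
|F(x_{2n,n})-F(x_{2n,n-1})|\le D\,n^{2k+2}e^{-nv},\qquad v\in I,\quad n\ge\Lambda(k+1).
$$

*Then $a=\lim_{t\to0}F(t)$ exists, and*

$$
|F(t)-a|\le C^{k+1}D\,t\,(\log 1/t)^{2k+2},\qquad0<t\le t_k .
$$

*Proof.* A direct computation gives

$$
x_{2n,n}=\frac1{e^{nv}+1},\qquad x_{2n,n-1}=\frac1{e^{(n+1)\psi_n(v)}+1},\qquad\psi_n(v)=v+\frac1{n+1}\log\frac{1-e^{-(n+1)v}}{1-e^{-(n-1)v}} .
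$$

On $I$ we have $0<\psi_n(v)-v=O(e^{-\alpha n})$ and $\psi_n'(v)=1+O(e^{-\alpha n})$.

Let $I'$ be the closed middle third of $I$. Fix $n\ge\Lambda(k+1)$. For $v\in I'$ define $v_n=v$ and $v_{N+1}=\psi_N(v_N)$ for $N\ge n$. Since $\Lambda$ is large, the $v_N$ stay in $I$ and converge, and $dv_N/dv\ge1/2$. Moreover, as we may take $\Lambda\ge4/\alpha$,

$$
Nv_N\ge nv+\alpha(N-n),\qquad(N/n)^{2k+2}\le e^{\alpha(N-n)/2}.
$$

With $H(s)=F(1/(e^s+1))$, the hypothesis yields

$$
|H(Nv_N)-H((N+1)v_{N+1})|\le D\,n^{2k+2}e^{-nv}e^{-\alpha(N-n)/2}.
$$

Thus $H(Nv_N)$ converges uniformly for $v\in I'$ to a continuous function $G_n(v)$, and

$$
|H(nv)-G_n(v)|\le CD\,n^{2k+2}e^{-nv}. \tag{4.1}
$$

Let $v^*$ be the midpoint of $I'$, with orbit $v_N^*\to v_\infty^*$. Given $\varepsilon>0$, choose a small $\rho>0$ such that $|G_n(v)-G_n(v^*)|\le\varepsilon$ for $|v-v^*|\le\rho$. As $v$ ranges over this interval, $Nv_N$ takes every value within $N\rho/2$ of $Nv_N^*$. Every sufficiently large $s$ is such a value, with $N=\lfloor s/v_\infty^*\rfloor$. By uniform convergence,

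$$
\limsup_{s\to\infty}|H(s)-G_n(v^*)|\le\varepsilon .
$$

So $H$ has a limit $a$ at infinity, and consequently $G_n(v)=a$ for all $n$ and $v$.

Finally, let $0<t\le t_k$ and $s=\log(1/t-1)$, so that $s\ge\Lambda\beta(k+1)$. Since $\Lambda$ is large, consecutive intervals $nI'$ with $n\ge\Lambda$ overlap. Hence $s=nv$ for some $n\ge\Lambda(k+1)$ and $v\in I'$. Then $e^{-nv}\le2t$ and $n\le\alpha^{-1}\log(1/t)$, and (4.1) gives the required bound. $\square$

### 4.2 The Expansion at the Origin

**Proposition 4.2.** *If $f\in C[0,1]$, $\|f\|\le1$, and $\|B_{n,e^v}f\|\le1$ for all $n$ and all $v\in I$, then $f$ is tame.*

*Proof.* Put $\ell_k(t)=k+1+\log(1/t)$. We construct $a_0,a_1,\dots$ by induction so that

$$
F_k(t)=t^{-k}\Big(f(t)-\sum_{i<k}a_it^i\Big)\quad\text{satisfies}\quad|F_k(t)|\le E_k\,\ell_k(t)^{2k},\qquad0<t\le1, \tag{4.2}
$$

where $E_0=1$ and $E_{k+1}=C^{k+1}E_k$ with $C\ge1$. The case $k=0$ is clear. Assume (4.2) for some $k$.

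Let $v\in I$ and $n\ge\Lambda(k+1)$. Write $x_i=x_{2n,i}$ and $d_i=f[x_0,\dots,x_i]$. By (1.2), (3.1) and (3.2), $|d_i|\le C(4n)^{2i}$. Let $t=x_m$, where $m$ is $n-1$ or $n$. Then $t\le p^n$, and $16n^2t\le1/2$ because $\Lambda$ is large. Newton's formula gives

$$
f[x_0,\dots,x_{k-1},t]=\sum_{i=k}^md_i\prod_{l=k}^{i-1}(t-x_l)=d_k+O\big((4n)^{2k+2}p^n\big). \tag{4.3}
$$

The left side does not change when we subtract $\sum_{i<k}a_ix^i$ from $f$. If $k\ge1$, the difference vanishes at $x_0=0$ by (4.2). Hence

$$
f[x_0,\dots,x_{k-1},t]=F_k(t)\prod_{l<k}\frac t{t-x_l}+\sum_{i=1}^{k-1}F_k(x_i)\frac{x_i}{x_i-t}\prod_{l<k,\ l\ne i}\frac{x_i}{x_i-x_l}. \tag{4.4}
$$

By (3.1), the first product is $1+O(p^{n-k})$, and $\sum_{i<k}x_i/(t-x_i)=O(p^{n-k})$. Also $|x_i/(x_i-x_l)|\le(1-p^{|i-l|})^{-1}$, so the other products are bounded by $(p;p)_\infty^{-2}\le C$. At every positive node, (4.2) gives $|F_k|\le E_k(Cn)^{2k}$. Comparing (4.3) with (4.4), we find

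$$
|F_k(t)-d_k|\le C^{k+1}E_k\,n^{2k+2}e^{-nv}
$$

for both values of $t$.

So Lemma 4.1 applies to $F_k$. The limit $a_k=\lim_{t\to0}F_k(t)$ exists, and

$$
|F_k(t)-a_k|\le C^{k+1}E_k\,t\,\ell_k(t)^{2k+2} \tag{4.5}
$$

for $0<t\le t_k$. Taking $t=t_k$ in (4.2) and (4.5) shows that

$$
|a_k|\le C^{k+1}E_k(k+1)^{2k+2}. \tag{4.6}
$$

For $t_k\le t\le1$ we have $1/t\le C^{k+1}$ and $\ell_k(t)\ge k+1$. By (4.2) and (4.6), the bound (4.5) therefore holds for these $t$ as well, with a larger $C$ independent of $k$. Since $F_{k+1}=(F_k-a_k)/t$, the induction is complete.

Finally, $F_k=a_k+tF_{k+1}$, and

$$
t\,\ell_{k+1}(t)^{2k+2}\le t\,(2k+2)!\,e^{\ell_{k+1}(t)}=(2k+2)!\,e^{k+2}.
$$

As $E_k=C^{k(k+1)/2}$, (4.2) and (4.6) give $|F_k(t)|\le A^{k^2}$ for some $A$ and all $k\ge1$. This is (2.1). $\square$

*Proof of Theorem 2.3.* Theorem 2.1 shows that (c) implies (a), and (a) clearly implies (b). Assume (b). For each $n$, the norm $\|B_{n,q}f\|$ is continuous in $q$. So the sets

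$$
\{q>1:\ \sup_n\|B_{n,q}f\|\le M\},\qquad M=1,2,\dots,
$$

are closed in $(1,\infty)$. Their union is of the second category, so one of them contains an interval. Proposition 4.2, applied to a multiple of $f$, shows that $f$ is tame. Since $f\in U_q$ for at least one $q$, Theorem 2.1 gives (c). $\square$

## 5. Proof of Theorem 2.4

Here $q$ is fixed. We will prescribe $B_nf$ by changing $h$ near the nodes $x_{n,m}$. The first lemma shows that this can be done independently for different $n$.

**Lemma 5.1.** *There is $N_0$ such that the intervals*

$$
\Delta_{n,m}=[x_{n,m}-p^{3n},\,x_{n,m}+p^{3n}],\qquad n\ge N_0,\quad0<m<n,
$$

*are pairwise disjoint and lie in $(0,1)\setminus J_q$.*

*Proof.* With $j=n-m$ we have

$$
x_{n,m}=p^j\,\frac{1-p^m}{1-p^n}\ge(1-p)p^n .
$$

In particular, $0\notin\Delta_{n,m}$ for large $n$. The same formula represents the point $p^j\in J_q$ if we allow $m=n=\infty$.

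Suppose the lemma is false. Then there is a sequence of pairs $(j,m)\ne(j',m')$, with $j\ge1$, $n$ finite, $n\le n'\le\infty$ and $n\to\infty$, whose points are within $2p^{3n}$ of each other. The ratio of these points is $1+O(p^{2n})$. With $r=j'-j$, this means

$$
p^r(1-p^{m'})(1-p^n)-(1-p^m)(1-p^{n'})=O(p^{2n}). \tag{5.1}
$$

It follows that $r$ is bounded. Passing to a subsequence, we may assume that $r$ is constant, and that each of $m,m'$ is either a finite constant or tends to $\infty$.

If $r=0$, then $m'>m$. The left side of (5.1) equals $(p^m-p^{m'})(1-p^j)\ge(1-p)^2p^n$, which is impossible. If $r\ne0$, we let $n\to\infty$ in (5.1). This shows that $m$ and $m'$ cannot both tend to $\infty$, and it leaves three cases.

1. Both $m$ and $m'$ are constant. Then $p^r(1-p^{m'})=1-p^m$, so (5.1) gives $p^n-p^{n'}=O(p^{2n})$. Eventually $n=n'$, that is, $r=m-m'$. The equality then reduces to $p^r=1$, a contradiction.

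2. Only $m$ is constant. Then $p^r=1-p^m$, and (5.1) gives $(p^{m'}-p^{n'})+p^n(1-p^{m'})=O(p^{2n})$. But this quantity is at least $(1-p)p^n$.

3. Only $m'$ is constant. Then $p^r(1-p^{m'})=1$, and (5.1) gives $(p^m-p^n)+p^{n'}(1-p^m)=O(p^{2n})$. This quantity is also at least $(1-p)p^n$. $\square$

Next we invert $B_n$. For $0<m<n$ and $g\in C[0,1]$, define

$$
\beta_{n,m}(g)=\sum_{i=0}^{n-m}\mu_i\,g(p^i),\qquad\text{where}\quad\sum_i\mu_it^i=\prod_{\nu=m+1}^n\frac{t-p^\nu}{1-p^\nu}.
$$

With $\kappa=(-p;p)_\infty/(p;p)_\infty$, we have

$$
|\beta_{n,m}(g)|\le\kappa\max_{J_q}|g|. \tag{5.2}
$$

On polynomials of degree at most $n$ these are the dual functionals of the $q$-Bernstein basis; compare [16].

**Lemma 5.2.** *(i) Let $\deg P\le n$. If $f=P$ at $0$ and $1$, and $f(x_{n,m})=\beta_{n,m}(P)$ for $0<m<n$, then $B_nf=P$.*

*(ii) For every $h\in C[0,1]$, $\ \eta_n:=\max_{0<m<n}|\beta_{n,m}(h)-h(x_{n,m})|\to0$.*

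*Proof.* For $0\le k\le n$,

$$
\beta_{n,m}(x^k)=\prod_{\nu=m+1}^n\frac{q^{\nu-k}-1}{q^\nu-1}=\prod_{i<k}\frac{x_m-x_i}{1-x_i}. \tag{5.3}
$$

Indeed, both products vanish if $k>m$, and otherwise both equal $[m]!\,[n-k]!/([m-k]!\,[n]!)$.

If $P=\sum c_kx^k$, put $P^*(x)=\sum c_k\prod_{i<k}(x-x_i)/(1-x_i)$. Then $B_nP^*=P$ by (1.2). We have $P^*=P$ at $0$ and $1$, and $P^*(x_m)=\beta_{n,m}(P)$ by (5.3). So $f$ and $P^*$ agree at all nodes, which proves (i).

Since $x_{n,i}\to0$ for each fixed $i$, (5.3) proves (ii) for polynomials. The general case follows from (5.2) and Weierstrass' theorem. $\square$

For the second part of the theorem we need approximating polynomials that are very small on $J_q$.

**Lemma 5.3.** *Let $g\in C[0,1]$ vanish in a neighborhood of $J_q$, and let $\varepsilon>0$. There is $c>0$ such that for every large $n$ some polynomial $P$ of degree at most $n$ satisfies*

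$$
\|P-g\|<\varepsilon,\qquad P(0)=P(1)=0,\qquad\max_{J_q}|P|\le e^{-cn^2}.
$$

*Proof.* Let $g=0$ on $[0,\delta]$, where $0<\delta<1$. Put $m=\lfloor n/2\rfloor$ and

$$
\chi_m(x)=\sum_{\delta m/2\le i\le m}\binom mi x^i(1-x)^{m-i}.
$$

Then $0\le\chi_m\le1$ on $[0,1]$, and $\chi_m\to1$ uniformly on $[\delta,1]$ by Chebyshev's inequality. Choose $r\in(0,1)\setminus J_q$ with $r^{\delta/2}\le1/8$. On $|z|=r$ we have $|\chi_m(z)|\le4^mr^{\delta m/2}\le2^{-m}$.

Choose a polynomial $Q$ with $\|Q-g\|<\varepsilon/2$ that vanishes at the finitely many points of $J_q\cap(r,1]$. For large $n$, the polynomial $G=Q\chi_m$ has degree at most $n$ and satisfies $\|G-g\|<\varepsilon/2$.

Let $k=\lfloor\theta n\rfloor$, where $0<\theta<1$, and let $\omega(z)=z\prod_{i<k}(z-p^i)$. Since $G$ vanishes at the zeros of $\omega$ outside $|z|=r$, the polynomial interpolating $G$ at all zeros of $\omega$ is

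$$
L(x)=\frac1{2\pi i}\int_{|z|=r}\frac{G(z)}{\omega(z)}\,\frac{\omega(z)-\omega(x)}{z-x}\,dz .
$$

If $\rho$ is the distance from this circle to $J_q$, then $\|L\|=O\big((k+1)(2/\rho)^k2^{-m}\big)$. We fix $\theta$ so small that this tends to $0$, and take $P=G-L$.

Then $\|P-g\|<\varepsilon$ for large $n$, and $P$ vanishes at $0,1,p,\dots,p^{k-1}$. For $0\le x\le p^k$, the remainder formula of interpolation and (3.2) give

$$
|P(x)|\le\frac{\|P^{(k)}\|}{k!}\prod_{i<k}|x-p^i|\le\|P\|\,(en/k)^{2k}p^{k(k-1)/2}.
$$

For large $n$ this is at most $e^{-cn^2}$, with $c=\frac13\theta^2\log q$. $\square$

*Proof of Theorem 2.4.* Let $\varphi(x)=\exp(1-1/(1-x^2))$ for $|x|<1$, and $\varphi(x)=0$ otherwise. Then $0\le\varphi\le\varphi(0)=1$ and $\sup|\varphi^{(k)}|\le C^{k+1}k!^2$. We will choose integers $N_0\le n_1<n_2<\cdots$ and polynomials $P_n$, $n\ge n_1$, and put

$$
f=h+\sum_{n\ge n_1}R_n,\qquad R_n(x)=\sum_{m=1}^{n-1}\big(\beta_{n,m}(P_n)-h(x_{n,m})\big)\,\varphi\big(q^{3n}(x-x_{n,m})\big). \tag{5.4}
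$$

By Lemma 5.1, the terms in (5.4) have disjoint supports, which avoid $J_q$.

(i) Put $\varepsilon_s=2^{-s-1}\varepsilon/\kappa$. At step $s=1,2,\dots$ we consider

$$
g_s=h+\sum_{n_1\le n<n_{s-1}}R_n\qquad(g_1=g_2=h).
$$

For all large $n$, choose polynomials $P_n^{(s)}$ of degree at most $n$ that agree with $g_s$ at $0$ and $1$ and satisfy $\|P_n^{(s)}-g_s\|<\varepsilon_s$. Then choose $n_s$ so large that they are available for all $n\ge n_s$. We set $P_n=P_n^{(s)}$ for $n_s\le n<n_{s+1}$. The function $g_s$ depends only on choices made before step $s$, so the construction is well defined. We also require that $\eta_n\le\varepsilon/2$ for $n\ge n_1$, and that $\sum_{n\ge n_1}2np^{3n}<\varepsilon$.

Since $g_s=h$ on $J_q$, (5.2) gives

$$
\|R_n\|\le\kappa\varepsilon_s+\eta_n,\qquad n_s\le n<n_{s+1}.
$$

This is at most $3\varepsilon/4$, and it tends to $0$ by Lemma 5.2(ii). As the supports are disjoint, the series in (5.4) converges uniformly and $\|f-h\|<\varepsilon$. The supports have total length less than $\varepsilon$. Since $0\le p^{n-m}-x_{n,m}\le p^n$, the series is locally finite off $J_q$, so $f-h$ is infinitely differentiable there.

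By Lemma 5.2(i), $B_nf=P_n$ for all $n\ge n_1$. Therefore

$$
\|B_nf-f\|\le\varepsilon_s+\|g_s-f\|,\qquad n_s\le n<n_{s+1}.
$$

The right side tends to $0$, so $f\in U_q$.

(ii) Now each $g_s$ vanishes in a neighborhood of $J_q$. So we can take $P_n^{(s)}$ from Lemma 5.3, with a constant $c_s>0$ that is known before $n_s$ is chosen. Take $n_1$ so large that $h(x_{n,m})=0$ for all $n\ge n_1$. For $n_s\le n<n_{s+1}$ and $k\ge0$, (5.2) gives

$$
\|R_n^{(k)}\|\le\kappa\,C^{k+1}k!^2\,q^{3nk}e^{-c_sn^2}\le\kappa\,C^{k+1}k!^2\exp\Big(\frac{9k^2\log^2q}{2c_s}\Big)e^{-c_sn^2/2}.
$$

Since $k^{-2}\log M_k\to\infty$, this is at most $D_sM_ke^{-c_sn^2/2}$, where $D_s$ does not depend on $k$, $n$ or $n_s$. Choose $n_s$ so large that, in addition,

$$
D_s\sum_{n\ge n_s}e^{-c_sn^2/2}\le2^{-s}\varepsilon .
$$

Then $\sum_n\|R_n^{(k)}\|\le\varepsilon M_k$ for every $k$. Each $R_n$ vanishes near $J_q$, so (ii) follows by termwise differentiation. $\square$

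## 6. The Borderline Case

The criterion of Theorem 2.1 does not depend on $q$, but the size of the error does. Consider $f(x)=(1-x)/(1+x)^2$, which just fails to be in $\mathcal C$. Here $s_k=(-1)^k(k+1)$, and

$$
\sum_{k\ge n}s_kx^k=(-x)^n\Big(\frac n{1+x}+\frac1{(1+x)^2}\Big).
$$

Let $x=1-y/n$ with $y>0$ fixed. By Lemma 3.3 and dominated convergence, $(-1)^nZ_n(x)/n\to e^{-y}(1-\Theta(-1))/2$. Hence

$$
\lim_{n\to\infty}(-1)^{n+1}(B_nf-f)\Big(1-\frac yn\Big)=\frac{ye^{-y}}2\,\frac{(p;p)_\infty^2}{(-p;p)_\infty^2}.
$$

So the error oscillates at distance of order $1/n$ from $1$. Its amplitude is positive for every $q>1$ and tends to $0$ as $q\to1$.

We have not obtained an intrinsic test for membership in a single class $U_q$ when $f$ is not tame. Theorem 2.4 shows that such members can be arbitrary outside a set of small measure, and Theorem 2.3 shows that each of them is approximated only for a set of $q$ of the first category. We do not know whether that set must also have measure zero.
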